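\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{comments}[theorem]{Comments}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Factoring holonomic series and sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No algorithm decides whether a holonomic (D-finite) power series over $\Q$ is a product of two such series of smaller order. For holonomic sequences over $\Q$ or $\mathbb{R}$, the existence of two factors whose orders are at most a given bound is undecidable as well. In contrast, differential and difference operators over $\overline{\Q}(x)$ of any order can be factored and divided with respect to the symmetric product. All proofs rest on Picard-Vessiot theory.
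\end{abstract}

\section*{Introduction}

A power series is {\it holonomic} if it satisfies a linear differential equation with rational function coefficients. A sequence is holonomic if it satisfies a linear recurrence with such coefficients. The least order of such an equation is the {\it order} of the series or sequence. Products of holonomic series, and termwise products of holonomic sequences, are again holonomic. The factorization problem asks for the way back: {\it is a given holonomic $f$ the product of two holonomic factors of lower order?}

D.~Zeilberger [Z] and M.~Kauers and D.~Zeilberger [K-Z] raised this question for recurrences with constant coefficients. There a factor of given order depends on finitely many constants, so that an ansatz and elimination apply. For rational function coefficients no bound on the degrees of the unknown equations is available, and we know of no earlier result on the decidability of the problem.

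The answer depends on the initial values of $f$. Earlier work therefore mostly treats a variant in which an operator $L$ is to be written as a {\it symmetric product} $L_1\otimes L_2$. This is the operator whose solution space is spanned by the products of a solution of $L_1$ and a solution of $L_2$. For differential operators, decision procedures for this and related questions go back to M.F.~Singer [S]. Efficient methods in orders 3 and 4 are due to M.~van Hoeij [vH1, vH2], and K.A.~Nguyen and M.~van der Put [N-vdP] decompose absolutely irreducible differential modules. For difference operators there are algorithms for constant coefficients [K-Z] and in orders 3 and 4 [C, B-H-T, B-H]. L.~Du and M.~Kauers [D-K] study the division problem, where $L$ and $L_1$ are given. They solve it for special classes of differential operators and leave the general case open.

We prove the following. A series or sequence is given to an algorithm by an equation and enough initial terms.

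\smallskip
\noindent (a) {\it No algorithm decides whether a holonomic $f\in\Q[[x]]$ is a product of two holonomic elements of $\Q[[x]]$ of smaller order} (Theorem 5.4).

\smallskip
\noindent (b) {\it Let $k$ be a formally real field, for instance $\Q$ or $\mathbb{R}$. No algorithm decides, for a holonomic sequence $f$ of rational numbers and an integer $d$, whether $f$ is a product of two holonomic sequences over $k$ of order $\leq d$} (Corollary 4.2).

\smallskip
\noindent (c) {\it For differential and for difference operators over $\overline{\Q}(x)$, symmetric factorization and symmetric division can be carried out algorithmically in all orders} (Section 2).

\smallskip
The new parts of (c) are the difference case and the division problem. Statements (a) and (b) come from reductions of Diophantine problems over $k(x)$, which are valid for every field $k$ of characteristic 0 (Theorems 4.1 and 5.2). We combine these with J.~Denef's theorem [D]: {\it for formally real $k$, no algorithm decides whether a system of polynomial equations over $\Q(x)$ has a solution in $k(x)$}. The recent solution of Hilbert's tenth problem over $\Q$ in [O] is not used. We do not decide the problems in (a) and (b) for factors with complex coefficients. By Theorem 4.1, an algorithm for (b) with $k=\mathbb{C}$ would also solve Hilbert's tenth problem over $\mathbb{C}(x)$.

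The source of undecidability is the unit group of the Picard-Vessiot ring. If $f=AB$ with $A,B$ prime, one can still pass to the factors $eA$ and $e^{-1}B$. We arrange that their orders are small only if, up to a factor of order one, $e$ and $e^{-1}$ lie in two prescribed linear subspaces of a cyclic extension of $k(x)$. Each of these conditions is linear, but together they express arbitrary polynomial equations.

\smallskip
{\it Notation}. Throughout, $k$ is a field of characteristic 0 with algebraic closure $C$, and $K=C(x)$.

In the {\it differential case}, $\partial=\frac{d}{dx}$ and $\Omega_k=k((x))$. Further, $\Omega\supset C((x))$ is a differential field with constants $C$ in which every equation over $K$ has a full solution space.

In the {\it difference case}, $\partial$ is the shift $x\mapsto x+1$, $\Omega_k$ is the ring of sequences in $k$ modulo those that are eventually zero, and $\Omega=\Omega_C$. Nothing is lost by working with germs, because changing finitely many terms of a sequence does not change its order.

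An {\it operator} is a monic element $L$ of $K[\partial]$, with non zero constant term in the difference case. Its solution space in $\Omega$ is $V(L)$. For holonomic $f\in\Omega$ we put $M(f)=K[\partial]f$, so that $\ord f=\dim_KM(f)$. For $f\in\Omega_k$ this is also the order over $k(x)$.

\section{Picard-Vessiot rings and orders}

\subsection{General remarks}

Any finite set of holonomic elements of $\Omega$ lies in a Picard-Vessiot ring $R\subset\Omega$ over $K$ (for sequences see [vdP-S1], Proposition 4.1). Let $G$ be its Galois group and $G^o$ the identity component. For (1) and (2) below we refer to [vdP-S1], Chapter 1, and [vdP-S2], Chapters 1 and 2.

\smallskip
\noindent (1) The ring $R$ has constants $C$ and no non trivial $\partial$-stable ideal. In particular, elements of order one are units. Further ${\rm Spec}\,R$ is a $G$-torsor over $K$, so that $R^G=K$ and every non zero $G$-stable ideal equals $R$. In the differential case $R$ is a domain and $K$ is the fixed field of $G$ in its field of fractions. In the difference case the torsor is trivial ([vdP-S1], Proposition 1.20).

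\smallskip
\noindent (2) The functor ${\rm Hom}_{K[\partial]}(-,R)$ is an anti-equivalence, compatible with tensor products, from the modules trivialized by $R$ to the representations of $G$. Consequently the finite dimensional $G$-stable $C$-subspaces of $R$ are exactly the spaces $V(L)$ contained in $R$. If $V(f)$ denotes the $C$-span of the $G$-orbit of $f\in R$, then $\ord f=\dim_CV(f)$. The Galois group of a larger Picard-Vessiot ring maps onto $G$.

\smallskip
\noindent (3) For $C=\overline{\Q}$ one can compute, from an operator, equations for $G$ and a presentation of $R$. In the difference case this is the main result of [F]. In the differential case [H] computes $G$. One then finds $R$ by running through the ideals of $K[Y_{ij},\frac{1}{\det}]$ until a $\partial$-stable ideal defining a $G$-torsor appears.

\subsection{Exponentials and units}

By {\it exponentials} we mean the series $\exp(x^j)$, $j\geq1$, in the differential case and the sequences $p^x$, $p$ prime, in the difference case. Let $X$ be the group of monomials in finitely many exponentials.

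Fix an integer $N\geq3$. Put $t=(1+x)^{1/N}$ in the differential case. Put $t=\zeta^x$ in the difference case, where $\zeta$ is a primitive $N$th root of unity. Let
\[E=K\oplus Kt\oplus\cdots\oplus Kt^{N-1}.\]
In the differential case $E$ is a field. In the difference case $E\cong K^N$ consists of the sequences given by a rational function on each residue class modulo $N$. The modules $Kt^j$, $0\leq j<N$, are pairwise non isomorphic. Thus {\it the order of $e\in E$ is the number of its non zero coordinates in the basis $\{t^j\}$}.

Suppose that $R$ contains $E$ and $X$. Then $G^o$ fixes $E$, and $G$ acts on each monomial by a character. No monomial $\neq1$ has a positive power in $K$, so $X$ embeds in the character group of $G^o$.

For a $G$-orbit $\theta$ of characters of $G^o$, let $R_\theta\subset R$ be the sum of the corresponding eigenspaces. For $w\in X$ one has $wR_\theta=R_{w\theta}$. The orbits $\theta$ are finite, so $X$ permutes them freely. For distinct orbits $\theta$ and $r_\theta\in R_\theta$ one has
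\begin{equation}\label{add}
\ord\Big(\sum_\theta r_\theta\Big)=\sum_\theta\ord r_\theta .
\end{equation}
Indeed, $V(\sum r_\theta)$ is stable under $G^o$ and hence contains each $r_\theta$, while $V(r_\theta)\subset R_\theta$.

Call a Laurent polynomial $A\in E[X]$ {\it strongly irreducible} if, for every $K$-algebra homomorphism $E\rightarrow\overline K$ and every $n\geq1$, its image in $\overline K[X]$ is irreducible after each variable is replaced by its $n$th power.

\begin{lemma}\label{types}
Let $A,B\in E[X]$ be strongly irreducible and let $gh=AB$ with $g,h\in R$. There are non zero orthogonal idempotents $1_\tau\in R$ with sum $1$, indexed by distinct pairs $\tau=(Q,\theta)$ with $Q\in\{1,A,B,AB\}$, such that
\[1_\tau g=\epsilon_\tau Q,\qquad 1_\tau h=\epsilon'_\tau\,AB/Q,\qquad\epsilon_\tau\epsilon'_\tau=1_\tau\]
for some $\epsilon_\tau\in1_\tau R_\theta$ and $\epsilon'_\tau\in1_\tau R_{\theta^{-1}}$. Moreover $A$ and $B$ are not zero divisors in $R$.
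\end{lemma}

\begin{proof}
By the torsor property, $\overline K\otimes_KR$ is a product of copies of the domain $\overline K[G^o]$. In each copy the exponentials are non zero constant multiples of their characters.

Let $X'$ be the saturation of $X$ in the character group of $G^o$. Then $X'\subset X^{1/n}$ for some $n$, so $A$ and $B$ give prime elements of $\overline K[X']$. As $X'$ is saturated, the homomorphism from $G^o$ onto the torus with character group $X'$ has connected kernel. It is therefore smooth with irreducible fibres, and $A,B$ remain prime in $\overline K[G^o]$.

Thus, in each copy, $g$ is a unit times one of $1,A,B,AB$. Let $Q$ be the first element of this list that works. By Rosenlicht's theorem [R], a unit of $\overline K[G^o]$ is a constant times a character. Let $\theta$ be the orbit of this character. Let $1_\tau$ be the sum of the identities of the copies which give $\tau=(Q,\theta)$. The equations of the lemma determine $\epsilon_\tau$ and $\epsilon'_\tau$ uniquely. The group $Gal(\overline K/K)$ commutes with $G$ and fixes $g,h,A,B$. It therefore fixes $1_\tau,\epsilon_\tau,\epsilon'_\tau$, and these lie in $R$.
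\end{proof}

We call the pairs $\tau$ the {\it types} of $g$. In the differential case there is only one type, because $R$ is a domain.

\section{Symmetric products of operators}

\begin{theorem}\label{crit}
Let $L$ be an operator with Picard-Vessiot ring $R$ and Galois group $G$, and let $r,s\geq1$. Then $L=L_1\otimes L_2$ for operators of orders $r$ and $s$ if and only if there is an $r\times s$ matrix $c$ with entries in $V(L)$ such that:\\
{\rm (a)} the entries of $c$ span $V(L)$ and all $2\times2$ minors of $c$ vanish;\\
{\rm (b)} the rows of $c$ are linearly independent over $C$, and so are the columns;\\
{\rm (c)} for every $\gamma\in G$ there are $\alpha\in{\rm GL}_r(C)$ and $\beta\in{\rm GL}_s(C)$ with $\gamma(c)=\alpha^Tc\,\beta$.
\end{theorem}

\begin{proof}
Suppose $L=L_1\otimes L_2$. Take bases $\{f_i\}$, $\{g_j\}$ of $V(L_1)$, $V(L_2)$ and put $c_{ij}=f_ig_j$. Then (a) is clear. The $f_i$ generate the unit ideal in the joint Picard-Vessiot ring of $L_1$ and $L_2$, and so do the $g_j$. This gives (b). Every $\gamma\in G$ extends to that ring, which gives (c). We now prove the converse.

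\smallskip
{\it The differential case}. By (a) and (b), $c$ has rank one and no zero entry. The entries of its first column and of its first row span spaces $U_1,U_2$ of dimensions $r,s$. Let $w_1,w_2$ be their Wronskians. The monic operators $L_1,L_2$ with solution spaces $w_1^{-1/r}U_1$ and $w_2^{-1/s}U_2$ have coefficients in the field of fractions of $R$. They do not change if $U_i$ is multiplied by a non zero element of that field. By (c), $\gamma(U_i)$ is such a multiple of $U_i$. Hence $L_1,L_2\in K[\partial]$.

Since $c_{i1}c_{1j}=c_{11}c_{ij}$, one has $V(L_1\otimes L_2)=\eta V(L)$ for some $\eta\neq0$. Comparing Wronskians gives $\eta'/\eta\in K$. So $\eta^{-1}V(L_2)$ is the solution space of an operator over $K$, and its symmetric product with $L_1$ is $L$.

\smallskip
{\it The difference case}. We lift the equation to a group covering $G$, using the triviality of the torsor (compare [N-vdP], Proposition 1.1, for isogenies in the differential case). Identify $R$ with $K[G]$, on which $G$ acts by right translation. The inclusion $R\subset\Omega$ is evaluation at a point $U\in G(\Omega)$ satisfying $\partial U=\Phi U$ with $\Phi\in G(K)$.

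The triples $(\gamma,\alpha,\beta)$ with $\gamma(c)=\alpha^Tc\,\beta$ form an algebraic group $\tilde G$, which maps onto $G$ by (c). The value $c(1)$ of $c$ at the identity is a matrix over $K$ of rank $\leq1$, say $c(1)=pq^T$. Thus $c(\gamma)=\alpha^Tpq^T\beta$ on $\tilde G$.

The fibre of $\tilde G$ over $\Phi$ consists of the invertible solutions of the equation $\Phi(c)\beta^{-1}=\alpha^Tc$, where $\Phi$ acts on $K\otimes_CV(L)$. This equation is $K$-linear in $(\alpha,\beta^{-1})$. It has an invertible solution over $\overline K$, hence over $K$. So $\Phi$ lifts to $\tilde\Phi=(\Phi,\Phi_1,\Phi_2)\in\tilde G(K)$.

For a large integer $x_0$, lift $U(x_0)$ to $\tilde G(C)$ and solve $\partial\tilde U=\tilde\Phi\tilde U$ with this initial value. Then $\tilde U=(U,U_1,U_2)$ and $c=U_1^Tpq^TU_2$ in $\Omega$. That is, $c_{ij}=f_ig_j$, where the $f_i$ and the $g_j$ are the entries of $p^TU_1$ and $q^TU_2$. Since $\partial U_1=\Phi_1U_1$, the $f_i$ satisfy a common equation of order $\leq r$. By (b) they are independent over $C$. So they span $V(L_1)$ for an operator $L_1$ of order $r$. Likewise the $g_j$ give $L_2$, and $L=L_1\otimes L_2$ by (a).
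\end{proof}

\begin{corollary}[Algorithm]
For an operator $L$ over $\overline{\Q}(x)$ and given $r,s$, one can decide whether $L=L_1\otimes L_2$ with $L_1,L_2$ of orders $r,s$, and compute such factors if they exist.
\end{corollary}

\begin{proof}
Compute $R$ and $G$, and write the entries of $c$ in a basis of $V(L)$ with unknown constant coefficients. Conditions (a)--(c) form an explicit first order statement about these constants. It is decided by elimination of quantifiers. If it holds, the factors can be found by enumeration.
\end{proof}

The next result answers the question of [D-K]. The space $U$ in the proof is the colon space introduced there.

\begin{proposition}[Division]
For operators $L,L_1$ of positive order over $\overline{\Q}(x)$, one can compute the unique operator $L_2$ of maximal order such that $L_1\otimes L_2$ is a right factor of $L$. A symmetric quotient of $L$ by $L_1$ exists if and only if $L_1\otimes L_2=L$.
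\end{proposition}

\begin{proof}
Compute the joint Picard-Vessiot ring $R$ of $L$ and $L_1$. Let $f_1,\dots,f_r$ be a basis of $V(L_1)$ and put $U=\{h\in\Omega\mid hV(L_1)\subset V(L)\}$. By Subsection 1.1 (1) there are $\rho_i\in R$ with $\sum\rho_if_i=1$. The map $h\mapsto(hf_1,\dots,hf_r)$ is then a bijection from $U$ to
\[\{(c_i)\in V(L)^r\mid c_if_j=c_jf_i\mbox{ for all }i,j\},\]
with inverse $(c_i)\mapsto\sum\rho_ic_i$. Thus $U\subset R$, and $\dim U$ is found by linear algebra. The space $U$ is $G$-stable, so $U=V(L_2)$ for an operator $L_2$.

For any operator $L'$, the product $L_1\otimes L'$ is a right factor of $L$ if and only if $V(L')\subset U$. Hence $L_2$ is the only such operator of order $\dim U$, and it can be found by enumeration. The last assertion follows as well.
\end{proof}

\section{Products with factors of bounded order}

\subsection{Admissible pairs}

For $e\in E$ let $\langle e\rangle=\frac1N{\rm Tr}_{E/K}(e)$. This is the coefficient of $t^0$ in $e$. Orthogonal complements are taken for the non degenerate form $\langle ee'\rangle$.

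A pair $(S,T)$ of $K$-subspaces of $E$, both spanned by elements of $\Omega_{\Q}$, is called {\it admissible} if the following hold.

\smallskip
\noindent (A1) For non zero $e\in E$, at most $N/3$ of the elements $t^je$, $0\leq j<N$, lie in $S$. The same holds for $T$.

\noindent (A2) $S^\perp$ and $T^\perp$ both contain a unit of $E$.

\noindent (A3) In the difference case, $N$ is prime. In the differential case, $N=N_1N_2$ with primes $N_1>N_2$. Moreover $E_1e\not\subset S$ and $E_2e\not\subset T$ for all $e\neq0$, where $E_i=K(t_i)$, $t_i=t^{N/N_i}$, is the subfield of degree $N_i$.

\smallskip
A {\it solution over $k$} of $(S,T)$ is a unit $e$ of $E$ with $e\in S\cap\Omega_k$ and $e^{-1}\in T$. A {\it weak solution over $k$} is a unit $e$ of $E$ such that $e\in S$, $e^{-1}\in t^jT$ for some $j$, and $\sigma(e)/e\in\bigcup_lKt^l$ for every $\sigma\in Gal(C/k)$. Here $\sigma$ acts on coefficients.

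Put $I=8N^2$ and $d=(N-1)I$. Choose units $a_1,\dots,a_I\in S^\perp\cap\Omega_{\Q}$ such that any $N$ of them span $S^\perp$. To do so, take a basis $\{s_l\}$ of $S^\perp$ in $\Omega_{\Q}$ and use the elements $\sum_lc^ls_l$ for distinct integers $c$. By (A2), all but finitely many of these are units. Choose $b_1,\dots,b_I\in T^\perp$ in the same way. With $2I$ distinct exponentials $y_i,z_i$ define
\[a=\sum_{i=1}^Ia_iy_i,\qquad b=\sum_{i=1}^Ib_iz_i .\]
Both are strongly irreducible, because a Fermat form in at least three variables is irreducible. The construction is effective and does not depend on $k$.

\begin{proposition}\label{bounded}
Let $(S,T)$ be admissible.\\
{\rm (1)} If $e$ is a solution over $k$, then $ea$ and $e^{-1}b$ have order $\leq d$.\\
{\rm (2)} If $ab=gh$ with holonomic $g,h\in\Omega_k$ of order $\leq d$, then $(S,T)$ has a weak solution over $k$.
\end{proposition}

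Part (1) is immediate. One has $\langle ea_i\rangle=0$, so $\ord(ea_i)\leq N-1$, and (\ref{add}) gives $\ord(ea)\leq d$. The same holds for $e^{-1}b$. In part (2), $g$ and $h$ may generate a much larger Picard-Vessiot ring than $ab$ does. The next lemma controls the units of such a ring.

\subsection{The orders of the multiples $\epsilon a_i$}

The {\it twists} of a module $P$ are the modules $Kt^j\otimes P$.

\begin{lemma}\label{mult}
Let $\epsilon$ be a non zero element of some $R_\theta$.\\
{\rm (1)} $\ord(\epsilon a_i)\geq2N/3$ for all but at most $N^2$ indices $i$.\\
{\rm (2)} Suppose that $\sum_i\ord(\epsilon a_i)\leq d$. Then $M(\epsilon)$ is a direct sum of twists of one simple module $P$. The dimension $m$ of $P$ divides $N$, one has $Kt^{N/m}\otimes P\cong P$, and $K[t^{N/m}]e\subset S$ for some $e\neq0$. If $m=1$, then $\epsilon=\eta e$ with $\ord\eta=1$ and $e\in S$.

The same statements hold for the $b_i$ and $T$.
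\end{lemma}

\begin{proof}
First let $e\in E$ be non zero. If $t^{-j}e\notin S$, then the $j$th coordinate $\langle t^{-j}ea_i\rangle$ of $ea_i$ vanishes for fewer than $N$ indices $i$. By (A1),
\begin{equation}\label{wt}
\ord(ea_i)\geq2N/3\ \mbox{ for all but at most $N^2$ indices $i$.}
\end{equation}

The group $G^o$ acts diagonally on $V(\epsilon)$. So $M(\epsilon)$ is semi-simple, and so is $\mathcal M=\sum_jt^jM(\epsilon)\subset R$. Let $P$ be a simple submodule of $M(\epsilon)$ and let $\mathcal M_P$ be its isotypic component in $\mathcal M$. The classes $j$ modulo $N$ with $t^jP\cong P$ form a subgroup, of order $m$ say. Taking determinants in $t^{N/m}P\cong P$ shows that $m$ divides $\dim P$.

Put $F=K[t^{N/m}]$. Then $\mathcal M_P$ is an $F$-module, and
\[E\mathcal M_P=\bigoplus_{0\leq j<N/m}t^j\mathcal M_P=E\otimes_F\mathcal M_P\]
is the sum of the isotypic components of the twists of $P$. The projection of $\mathcal M$ onto this sum is $E$-linear, and the image $\overline\epsilon$ of $\epsilon$ is non zero. Since $F$ is a product of fields, there is an $F$-linear map $\lambda:\mathcal M_P\rightarrow F$ with $e:=(1\otimes\lambda)(\overline\epsilon)\neq0$.

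Let $n_i$ be the number of non zero components of $ea_i$ in $E=\bigoplus_{0\leq j<N/m}t^jF$. If the component of $ea_i$ in $t^jF$ is non zero, then so is the component of $\epsilon a_i$ in $t^j\mathcal M_P$, and $t^jP$ occurs in $M(\epsilon a_i)$. Hence the twists of $P$ contribute to $\ord(\epsilon a_i)$ at least
\begin{equation}\label{contr}
n_i\dim P\ \geq\ \frac{\dim P}{m}\ord(ea_i).
\end{equation}
Together with (\ref{wt}) this proves (1).

Assume the hypothesis of (2). Suppose that $\dim P\geq2m$, or that $M(\epsilon)$ has a simple submodule which is not a twist of $P$. Then (\ref{wt}) and (\ref{contr}) give $\ord(\epsilon a_i)\geq4N/3$ for at least $I-2N^2=6N^2$ indices. The sum of the orders is then at least $NI>d$, a contradiction. So $\dim P=m$ and only twists of $P$ occur.

The component of $ea_i$ in $t^jF$ vanishes if and only if $a_i$ is orthogonal to $Ft^{-j}e$. If no $Ft^{-j}e$ lies in $S$, this happens for fewer than $N$ indices $i$ for each $j$. Then $\sum_in_i\dim P\geq N(I-N)>d$, again a contradiction. So $Ft^{-j}e\subset S$ for some $j$.

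Finally let $m=1$. Then $P=K\eta$ with $\eta$ a unit of order one. Two solutions in $R$ of the equation of $\eta$ are proportional over $C$, so $\mathcal M_P=K\eta$. Normalize $\eta$ by $\lambda(\eta)=1$. Then $\epsilon=\eta e=(\eta t^j)(t^{-j}e)$ has the required form.
\end{proof}

\subsection{Proof of Proposition \ref{bounded} (2)}

Choose $R$ containing $g,h,E$ and the $y_i,z_i$. Apply Lemma \ref{types} with $A=a$ and $B=b$.

\smallskip
\noindent {\it Step 1. There is only one type.} The {\it positions} of a type $\tau=(Q,\theta)$ are the orbits $w\theta$, where $w$ runs through the monomials of $Q$. The coefficients of $Q$ are units and the $1_\tau$ are orthogonal. So $g$ has a non zero component at every position of every type. By (\ref{add}) there are at most $d$ positions in all.

A type with $Q=ab$ has $I^2>d$ positions and does not occur. The same argument for $h$ excludes $Q=1$. Thus $Q\in\{a,b\}$ and each type has $I$ positions. The quotients $y_i/y_j$ and $z_i/z_j$, $i\neq j$, are all distinct, and $X$ acts freely on the orbits. It follows that two distinct types share at most one position.

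Any $2N$ types would give at least $2NI-2N^2>d$ positions. So there are fewer than $2N$ types, and each has at least $I-2N$ positions of its own. At such a position the component of $g$ is $\epsilon_\tau a_iy_i$ or $\epsilon_\tau b_iz_i$. By Lemma \ref{mult} (1), at least $I-2N-N^2\geq6N^2$ of these components have order $\geq2N/3$. Two types would therefore give $\ord g\geq8N^3>d$.

After interchanging $g$ and $h$ if necessary, we have $g=\epsilon a$ and $h=\epsilon^{-1}b$, with $\epsilon\in R_\theta$ and $\epsilon^{-1}\in R_{\theta^{-1}}$. By (\ref{add}), Lemma \ref{mult} (2) applies to $\epsilon$ with $S$, and to $\epsilon^{-1}$ with $T$. Let $m$ and $m'$ be the resulting dimensions.

\smallskip
\noindent {\it Step 2. $m=m'=1$.} In the difference case $N$ is prime, and the value $N$ is excluded by (A1).

In the differential case (A3) gives $m\in\{1,N_2\}$ and $m'\in\{1,N_1\}$. Let $\psi$ be the character by which $G$ acts on $t_2$. Its kernel $H$ has index $N_2$. We claim that $H$ acts on $V(\epsilon)$ through a commutative group. This is clear if $m=1$. If $m=N_2$, each irreducible summand $\rho$ of $V(\epsilon)$ has dimension $N_2$ and satisfies $\rho\cong\psi\otimes\rho$. An intertwining map $J$ is conjugate to $\psi(\gamma)J$ for every $\gamma\in G$, so it has $N_2$ distinct eigenvalues. It commutes with $\rho(H)$, and the claim follows.

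Thus the normal subgroup $[H,H]$ of $G$ fixes $\epsilon$. It then fixes $\epsilon^{-1}$ and all of $V(\epsilon^{-1})$. So each irreducible summand of $V(\epsilon^{-1})$ contains an $H$-stable line, and is spanned by at most $N_2$ translates of this line. Hence $m'\leq N_2<N_1$, which forces $m'=1$. Then $\epsilon^{-1}\in\eta'E$ with $\ord\eta'=1$. It follows that $\epsilon\in(\eta')^{-1}E$, and $m=1$.

\smallskip
\noindent {\it Step 3.} Now $\epsilon=\eta e$ and $\epsilon^{-1}=\eta'e'$, with $e\in S$, $e'\in T$ and $\eta,\eta'$ of order one. The element $ee'=(\eta\eta')^{-1}$ of $E$ has order one. So $e$ is a unit and $e^{-1}\in t^jT$ for some $j$.

Let $\sigma\in Gal(C/k)$. The elements $a$ and $g=\epsilon a$ lie in $\Omega_k$, and $a$ is not a zero divisor, even after enlarging $R$. Hence $\epsilon\in\Omega_C$ and $\sigma(\epsilon)=\epsilon$. So the element $\sigma(e)/e=\eta/\sigma(\eta)$ of $E$ has order one, and $e$ is a weak solution over $k$.\hfill$\Box$

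\section{Holonomic sequences}

\begin{theorem}\label{seq}
From a finite system $\Sigma$ of polynomial equations over $\Q(x)$ one can compute finitely many pairs $(f,d)$, with $f$ a holonomic sequence of rational numbers and $d$ an integer, such that for every field $k$ of characteristic $0$ the following are equivalent.\\
{\rm (1)} $\Sigma$ has a solution in $k(x)$.\\
{\rm (2)} For one of the pairs, $f$ is a product of two holonomic sequences over $k$ of order $\leq d$.
\end{theorem}

\begin{proof}
One has $2uv=(u+v)(u+v+1)-u(u+1)-v(v+1)$. After introducing new unknowns we may thus suppose that $\Sigma$ consists of equations of degree $\leq1$ and of equations $w=uu'$, each accompanied by $u'=u+1$.

Distinguish cases according to which unknowns vanish. In each case an equation $w=uu'$ is automatically true, automatically false, or equivalent to $\frac1w=\frac1u-\frac1{u'}$. Discard the impossible cases, delete the vanishing unknowns and homogenize the linear equations with one more unknown. Each remaining case is now a question of the following form. {\it Given subspaces $W,W'\subset K^n$ defined over $\Q(x)$, is there $\xi\in(k(x)^*)^n$ with $\xi\in W$ and $\xi^{-1}\in W'$?} The inverse is taken coordinatewise.

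Choose a prime $N>2n$ and split $\{0,\dots,N-1\}$ into $n$ intervals with at least two elements each. For $\xi\in K^n$ let $\hat\xi\in E$ be the sequence given by $\xi_i$ on the residue classes of the $i$th interval. Then $\xi\mapsto\hat\xi$ is an embedding of $K$-algebras. Let $S,T$ be the images of $W,W'$. Comparing two consecutive classes in one interval shows:
\begin{equation}\label{rigid}
t^j\hat\xi=\hat\xi'\neq0\ \mbox{ implies }\ j\equiv0\bmod N .
\end{equation}
This gives (A1). A periodic sequence of non zero rational numbers with sum zero on each interval is a unit in $S^\perp\cap T^\perp$. So $(S,T)$ is admissible.

If the question has a positive answer $\xi$, then $\hat\xi$ is a solution over $k$. Conversely, let $\hat\xi$ be a weak solution over $k$. By (\ref{rigid}), $\xi^{-1}\in W'$ and $\sigma(\xi)\in K\xi$ for all $\sigma\in Gal(C/k)$. So $\xi/\xi_1$ has its coordinates in $k(x)$ and answers the question. By Proposition \ref{bounded}, the pairs $(ab,d)$ of the various cases have the required property.
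\end{proof}

With Denef's theorem this yields:

\begin{corollary}
Let $k$ be formally real. No algorithm decides, for a holonomic sequence $f$ of rational numbers and an integer $d$, whether $f$ is a product of two holonomic sequences over $k$ of order $\leq d$.
\end{corollary}

\section{Holonomic power series}

\subsection{Matrices of rank one}

Now $E$ is a field, so inversion no longer acts on the coordinates separately. The two subfields $E_1,E_2$ make up for this. Note that $E=E_1\otimes_KE_2$.

Let $W$ be a $K$-space of $n\times n$ matrices, defined over $\Q(x)$, with $n\geq3$. Choose primes $N_1>N_2>n^3$ and put $N=N_1N_2$. To a matrix $\Lambda=(\lambda_{ij})_{0\leq i,j<n}$ over $E_2$ attach the polynomial $\Lambda[Z]=\sum\lambda_{ij}Z^{i+nj}$, of degree $<n^2$. Define
\[S=\{\Lambda[t_1]\ \mid\ \Lambda\in E_2\otimes_KW,\ \ (1,t_2,\dots,t_2^{n-1})\,\Lambda\in K^n\},\]
\[T=E_1+E_1t_2+\cdots+E_1t_2^{n-1}.\]

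\begin{proposition}\label{rank}
The pair $(S,T)$ is admissible, and the following are equivalent.\\
{\rm (1)} $W$ contains a matrix of rank one with entries in $k(x)$.\\
{\rm (2)} $(S,T)$ has a solution over $k$.\\
{\rm (3)} $(S,T)$ has a weak solution over $k$.
\end{proposition}

\begin{proof}
One has $\dim S\leq n^2N_2\leq N/3$ and $\dim T=nN_1\leq N/3$. As $E$ is a field, (A1) and (A2) follow. Further $S$ lies in a proper $E_2$-subspace of $E$, and $T$ is a proper $E_1$-subspace. This gives (A3).

\smallskip
(1)$\Rightarrow$(2). Let $\Lambda_0=pq^T\in W$ with non zero $p,q\in k(x)^n$, and put $\pi=\sum p_it_2^i$. Then $(1,t_2,\dots,t_2^{n-1})\,\pi^{-1}\Lambda_0=q^T$. So $e=\Lambda_0[t_1]/\pi$ lies in $S$, and clearly $e^{-1}\in T$.

\smallskip
(2)$\Rightarrow$(3) is trivial.

\smallskip
(3)$\Rightarrow$(1). Let $e=\Lambda[t_1]$ be a weak solution. Every power of $t$ has the form $\rho\,t_1^\alpha t_2^\beta$ with $\rho\in K^*$. So $e^{-1}\in E_1\otimes U$ for a $K$-subspace $U\subset E_2$ of dimension $n$. Multiplication by $\Lambda[Z]$ induces a $K[Z]$-linear map
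\[K[Z]\otimes_KU\rightarrow K[Z]\otimes_K(E_2/K).\]
Its matrix has $n$ columns and entries of degree $<n^2$. At $Z=t_1$ it has $e^{-1}$ in its kernel, so its $n\times n$ minors vanish at $t_1$. These minors have degree $<n^3<N_1$ and therefore vanish identically. By Cramer's rule the kernel contains a non zero $u(Z)$ of degree $\leq(n-1)(n^2-1)$.

Thus $\Lambda[Z]\,u(Z)$ is a non zero element of $K[Z]$ of degree $<N_2$. Since $N_2$ is prime, its irreducible factors over $K$ remain irreducible over $E_2$. Its divisor $\Lambda[Z]$ is therefore an $E_2^*$-multiple of a polynomial over $K$. So $\Lambda=c\Lambda_0$ with $c\in E_2^*$ and $\Lambda_0\in W$ non zero. By the definition of $S$, all entries of $(1,t_2,\dots,t_2^{n-1})\,\Lambda_0$ lie in $Kc^{-1}$. So the columns of $\Lambda_0$ are proportional over $K$, and $\Lambda_0$ has rank one.

Let $\sigma\in Gal(C/k)$. It fixes $t$, and $\sigma(e)=\rho\,t_1^\alpha t_2^\beta e$ for some $\rho,\alpha,\beta$. Then the quotient of $(\sigma\Lambda_0)[t_1]$ by $t_1^\alpha\Lambda_0[t_1]$ lies in $E_1\cap E_2=K$. So the set of exponents occurring in $\Lambda_0[Z]$ is invariant under translation by $\alpha$ in $\mathbb{Z}/N_1\mathbb{Z}$. This set is non empty and proper, hence $\alpha\equiv0$. Thus $\sigma\Lambda_0\in K\Lambda_0$ for all $\sigma$. Dividing $\Lambda_0$ by a non zero entry gives a matrix over $k(x)$.
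\end{proof}

\subsection{Factors of smaller order}

The series $ab$ always has the factors $a$ and $b$ of smaller order. To eliminate the bound $d$ from the problem we enlarge both factors, in such a way that the order of their product plays the role of $d$. This uses the familiar fact that a polynomial with few terms can have factors with many terms.

\begin{theorem}\label{series}
From a finite system $\Sigma$ of homogeneous polynomial equations over $\Q(x)$ one can compute a holonomic $f\in\Q[[x]]$ such that for every field $k$ of characteristic $0$ the following are equivalent.\\
{\rm (1)} $\Sigma$ has a non zero solution in $k(x)$.\\
{\rm (2)} $f=gh$ with holonomic $g,h\in k[[x]]$, both of order smaller than $\ord f$.
\end{theorem}

\begin{proof}
Using a Veronese embedding we may suppose that $\Sigma$ consists of quadratic forms $\sum q_{ij}\xi_i\xi_j$ in $n\geq3$ unknowns. Let $W$ be the space of symmetric matrices $(\lambda_{ij})$ satisfying the equations $\sum q_{ij}\lambda_{ij}=0$. Then (1) holds if and only if $W$ contains a matrix of rank one over $k(x)$. Let $a,b,d$ belong to the pair $(S,T)$ of Proposition \ref{rank}. Multiplication by a power of $x$ does not change orders, so we may work with Laurent series.

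Take eight further exponentials $u_1,\dots,u_4,v_1,\dots,v_4$ and write $[u]_\ell=1+u+\cdots+u^{\ell-1}$. For positive integers $\ell,\ell'$, to be chosen below, put $f=AB$ with
\[A=(1-v_1)(1-v_2)\big([u_1]_\ell[u_2]_\ell\,a+[u_3]_{\ell'}\big)+(v_1-v_2)u_4,\]
\[B=(1-u_1)(1-u_2)\big([v_1]_\ell[v_2]_\ell\,b+[v_3]_{\ell'}\big)+(u_1-u_2)v_4 .\]
After all variables are replaced by their $j$th powers, $A$ is a binomial in $u_4$ with coprime coefficients, and it is an Eisenstein polynomial at $1-v_1$. So $A$ is strongly irreducible, and so is $B$. For $\epsilon\in R_\theta$, formula (\ref{add}) gives
\begin{equation}\label{oA}
\ord(\epsilon A)=4\ell^2\ord(\epsilon a)+(4\ell'+2)\ord\epsilon ,
\end{equation}
and similarly for $B$.

Write each of $A,B$ as the evident sum of three parts and expand $AB$. One of the nine products is
\[(1-u_1)(1-u_2)(1-v_1)(1-v_2)[u_3]_{\ell'}[v_3]_{\ell'} .\]
It has $16\ell'^2$ terms, with coefficients $\pm1$. Every term of the other eight products involves one of $y_i,z_i,u_4,v_4$. These eight products have $O(\ell+\ell')$ terms in all, with a constant depending only on $N$. This follows from $(1-u)[u]_\ell=1-u^\ell$ and
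\[(u_1-u_2)[u_1]_\ell[u_2]_\ell=[u_1]_\ell(1-u_2^\ell)-[u_2]_\ell(1-u_1^\ell).\]
Each term has order $\leq N$. By (\ref{add}), for $\epsilon\in R_\theta$,
\begin{equation}\label{of}
\ord f=16\ell'^2+O(\ell+\ell'),\qquad\ord(\epsilon f)\geq16\ell'^2\ord\epsilon .
\end{equation}
Fix a positive rational $c$ with $d<4c^2<d+1$ and put $\ell'=\lfloor c\ell\rfloor$. For large $\ell$ one has
\begin{equation}\label{window}
4\ell^2d+(4\ell'+2)N<\ord f\leq\min\big(4\ell^2(d+1),\,32\ell'^2\big).
\end{equation}
The order of $f$ is found by counting terms, so such an $\ell$ can be computed. The series $f$ is an explicit sum of series of order one. Thus an equation and initial terms for $f$ can be computed as well.

\smallskip
(1)$\Rightarrow$(2). Let $e$ be a solution of $(S,T)$ over $k$. By Proposition \ref{bounded} (1), (\ref{oA}) and (\ref{window}), the factors $eA$ and $e^{-1}B$ have order $<\ord f$.

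\smallskip
(2)$\Rightarrow$(1). By Lemma \ref{types} there is a unit $\epsilon$ in some $R_\theta$ such that, up to interchange, $(g,h)$ equals $(\epsilon f,\epsilon^{-1})$ or $(\epsilon A,\epsilon^{-1}B)$. If $\ord\epsilon=1$, then $\ord(\epsilon f)=\ord f$. If $\ord\epsilon\geq2$, then $\ord(\epsilon f)\geq\ord f$ by (\ref{of}) and (\ref{window}). So the first possibility does not occur.

In the second, $\epsilon=g/A$ lies in $k((x))$. By (\ref{oA}) and (\ref{window}), both $\epsilon a$ and $\epsilon^{-1}b$ have order $\leq d$. Their product is $ab$. Now Proposition \ref{bounded} (2) and Proposition \ref{rank} give (1).
\end{proof}

\subsection{Rational coefficients}

Denef's theorem concerns inhomogeneous equations. To pass to homogeneous ones we use two devices that also occur in [D]. One is an elliptic curve, which singles out constants. The other is Pourchet's theorem [P] that an element of $\Q(x)$ which is non negative on $\mathbb{R}$ is a sum of five squares in $\Q(x)$.

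\begin{lemma}\label{proj}
No algorithm decides whether a finite system of homogeneous equations over $\Q(x)$ has a non zero solution in $\Q(x)$.
\end{lemma}

\begin{proof}
It suffices to find a projective scheme $Y$ over $\Q(x)$ with a morphism to $\mathbb{P}^1$, such that the image of $Y(\Q(x))$ is exactly $\mathbb{P}^1(\Q(x))\setminus\{\infty\}$. Indeed, any system in $n$ unknowns defines, by homogenizing in each unknown, a closed subscheme of $(\mathbb{P}^1)^n$. Its preimage in $Y^n$ is projective, and has a point over $\Q(x)$ if and only if the system is solvable. Denef's theorem then applies.

Let $\mathcal E$ be the elliptic curve $v^2=u^3-2$. Then $\mathcal E(\Q(x))=\mathcal E(\Q)$. The point $(3,5)$ has infinite order and $\mathcal E(\mathbb{R})$ is connected, so $\mathcal E(\Q)$ is dense in $\mathcal E(\mathbb{R})$. The function $1/v$ has no pole in $\mathcal E(\Q)$. Its values there form a set $D\subset\Q$ which is dense in $\mathbb{R}$.

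On $\mathbb{P}^1\times\mathcal E\times\mathcal E\times\mathbb{P}^5$, let $\xi$ be the coordinate of the first factor and put $w=1/(1+\xi^2)$. Let $c,c'$ be the functions $1/v$ on the two copies of $\mathcal E$. Define $Y$ by clearing denominators in
\[s_0^2\,\big(c^2(w+(x-c')^2)-1\big)=s_1^2+\cdots+s_5^2 .\]
At a point of $Y$ over the formally real field $\Q(x)$, the functions $w,c,c'$ are finite and $s_0\neq0$. By Pourchet's theorem, $\xi$ lies in the image of $Y(\Q(x))$ if and only if there are $c,c'\in D$ with $c^2(w+(x-c')^2)\geq1$ on $\mathbb{R}$.

For $\xi=\infty$ one has $w=0$, and the inequality fails at $x=c'$. For $\xi\in\Q(x)$, the function $w$ is continuous and non negative on $\mathbb{R}$, with finitely many zeros. Choose $c'\in D$ with $w(c')>0$. Then $w+(x-c')^2$ has a positive minimum on $\mathbb{R}$, and every large $c\in D$ works.
\end{proof}

Theorem \ref{series} and Lemma \ref{proj} prove the main result.

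\begin{theorem}
No algorithm decides whether a holonomic series $f\in\Q[[x]]$ is a product of two holonomic series in $\Q[[x]]$ whose orders are smaller than the order of $f$.
\end{theorem}

\begin{comments}{\rm
(1) The inputs constructed here are elementary. Up to a rational factor, the series are polynomials in $x$, a root of $1+x$ and the $\exp(x^j)$. Up to a rational factor, the sequences of Theorem \ref{seq} satisfy recurrences with constant coefficients.

\noindent (2) The contrast with Section 2 has a simple reason. A factorization of an operator is described by a matrix over its solution space, so all unknowns are constants. A factorization of a single solution involves the unit $e$, whose coordinates are unknown rational functions.
}\end{comments}

\bigskip
\noindent{\bf References}

\smallskip
\noindent [B-H] H.~Bou KaedBey and M.~van Hoeij - {\it Algorithms for 2-solvable difference equations} - arXiv:2503.13785.\\
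{[B-H-T]} H.~Bou KaedBey, M.~van Hoeij and M.C.~Tsui - {\it Solving order 3 difference equations} - arXiv:2402.03868.\\
{[C]} Y.~Cha - {\it Closed form solutions of linear difference equations in terms of symmetric products} - J. Symbolic Comput. 60 (2014), 62-77.\\
{[D]} J.~Denef - {\it The Diophantine problem for polynomial rings and fields of rational functions} - Trans. Amer. Math. Soc. 242 (1978), 391-399.\\
{[D-K]} L.~Du and M.~Kauers - {\it Symmetric division of linear ordinary differential operators} - arXiv:2510.01436.\\
{[F]} R.~Feng - {\it On the computation of the Galois group of linear difference equations} - Math. Comp. 87 (2018), 941-965.\\
{[vH1]} M.~van Hoeij - {\it Decomposing a 4'th order linear differential equation as a symmetric product} - Banach Center Publ. 58 (2002), 89-96.\\
{[vH2]} M.~van Hoeij - {\it Solving third order linear differential equations in terms of second order equations} - Proc. ISSAC 2007, 355-360.\\
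{[H]} E.~Hrushovski - {\it Computing the Galois group of a linear differential equation} - Banach Center Publ. 58 (2002), 97-138.\\
{[K-Z]} M.~Kauers and D.~Zeilberger - {\it Factorization of C-finite sequences} - arXiv:1601.02756.\\
{[N-vdP]} K.A.~Nguyen and M.~van der Put - {\it Solving linear differential equations} - Pure Appl. Math. Q. 6 (2010), 173-208.\\
{[O]} OpenAI - {\it Hilbert's tenth problem over the rational numbers} - preprint, September 2026, github.com/openai/math.\\
{[P]} Y.~Pourchet - {\it Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques} - Acta Arith. 19 (1971), 89-104.\\
{[vdP-S1]} M.~van der Put and M.F.~Singer - {\it Galois Theory of Difference Equations} - Lecture Notes in Math. 1666, Springer-Verlag 1997.\\
{[vdP-S2]} M.~van der Put and M.F.~Singer - {\it Galois Theory of Linear Differential Equations} - Grundlehren 328, Springer-Verlag 2003.\\
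{[R]} M.~Rosenlicht - {\it Toroidal algebraic groups} - Proc. Amer. Math. Soc. 12 (1961), 984-988.\\
{[S]} M.F.~Singer - {\it Solving homogeneous linear differential equations in terms of second order linear differential equations} - Amer. J. Math. 107 (1985), 663-696.\\
{[Z]} D.~Zeilberger - {\it The C-finite ansatz} - Ramanujan J. 31 (2013), 23-32.

\end{document}
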